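\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, mathrsfs, enumitem}
\usepackage[cm]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Bn}{M_n(\B)}
\newcommand{\Kmaxt}{\mathbb{K}^{-\infty}_t}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\RowS}{\Lambda}

\title{Longest chains of principal ideals in matrix monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In this paper, we find the largest length of a chain of $\J$-classes in the
  monoid of $n\times n$ boolean matrices, up to a constant factor. It is
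  $\Theta(\varphi^n)$, where $\varphi=(1+\sqrt5)/2$, so the Fibonacci lower
  bound obtained by Breen in 1991 has the correct order of magnitude. The same
  holds for chains of $\L$-classes and of $\R$-classes. We also show that, for
  the $n\times n$ matrices over the max-plus semiring with threshold $t$, the
  corresponding length has exponential growth rate $(1+\sqrt{4t+5})/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we study how long a chain of principal ideals can be in a monoid
of matrices over a finite semiring. Our main subject is the monoid of boolean
matrices, for which we find the answer up to a constant factor. We also treat
max-plus matrices of arbitrary dimension.

The \defn{height} $\h(M)$ of a finite monoid $M$ is the largest number of members
in a chain of principal two-sided ideals, or equivalently of $\J$-classes, of
$M$. See~\cite{BM} for the general theory of this invariant, and~\cite{FK} for
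its connection with automata. The \defn{boolean semiring} $\B$ is $\{0,1\}$ with
$\max$ as addition and $\min$ as multiplication. The monoid $\Bn$ of $n\times n$
matrices over $\B$ is isomorphic to the monoid of all binary relations on $n$
points; \cite{Kim} is the standard reference.

The $\J$-classes of the $n\times n$ matrices over a field form a single chain
with $n+1$ members. The situation in $\Bn$ is very different. By a theorem of
Zaretskii~\cite{Zaretskii}, one $\J$-class lies below another precisely when the
row space of the first embeds, as an ordered set, in that of the second. In
their work on generating sets, Hivert, Mitchell, Smith, and Wilson~\cite{HMSW}
compute the classes immediately below the group of units for $n\leq 8$, and
they point out that the height of $\Bn$ is not known for any $n\geq9$.

Jecker~\cite{Jecker} proved that the longest chain of \emph{regular}
$\J$-classes of $\Bn$ has $(n^2+n+2)/2$ members. Without regularity there are
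exponentially long chains: Breen~\cite{Breen} constructed one whose length grows
like the Fibonacci numbers. The upper bounds that we know of in the literature
rest on the fact that the size of the row space strictly decreases along a
chain. Konieczny~\cite{Konieczny} found all the possible sizes exceeding
$2^{n-1}$, which gives $\h(\Bn)\leq 2^{n-1}+n$, and further sizes were excluded
in~\cite{Hong, LZ}. This approach cannot close the gap, since
\v{Z}ivkovi\'{c}~\cite{Zivkovic} showed that, for large $n$, every positive
integer up to $1.69^n$ is the size of a row space.

We prove that the Fibonacci lower bound is correct up to a constant factor.
Write $F_1=F_2=1,F_3=2,\ldots$ for the Fibonacci numbers and
$\varphi=(1+\sqrt5)/2$. Our main result, Theorem~\ref{thm:main}, says that
\[
  F_{n+3}-1\ \leq\ \h(\Bn)\ \leq\ K\varphi^n
\]
for an absolute constant $K$. We make no attempt to optimise $K$, but we also
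prove the explicit bound $\h(\Bn)\leq 2nF_{n+4}$. We do not know whether
$\h(\Bn)=F_{n+3}-1$ for all $n$.

The Fibonacci numbers enter the upper bound as follows. Using Menger's Theorem,
we cut a descending chain of row spaces into pieces, one for each $d\leq n$. In
the $d$th piece we may assume that the matrices have $d$ columns, and that $d$
of their rows can only grow. Each step of this piece is then identified, apart
from a little extra information, by a set of columns with at most one element
for each of the other $n-d$ rows. The numbers of such sets are binomial sums
which add up to $F_{n+3}-1$.

The same idea applies to some \defn{tropical} semirings. For an integer
$t\geq0$, the \defn{max-plus semiring with threshold $t$} is
$\Kmaxt=\{-\infty,0,1,\ldots,t\}$, with addition $\max$ and multiplication
$(a,b)\mapsto\min(t,a+b)$. Minimal generating sets for $M_2(\Kmaxt)$ are given
in~\cite{HMSW}. We find the height of $M_n(\Kmaxt)$, for every fixed $t$, up to
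a factor $O(n^2)$.

Section~\ref{sec:prelim} contains the necessary background, the lower bound, and
the decomposition of a chain into pieces. Section~\ref{sec:bool} is about $\Bn$:
we obtain the explicit bound in Section~\ref{sec:explicit}, and remove its
factor of $n$ in Section~\ref{sec:order}. Max-plus matrices are the subject of
Section~\ref{sec:tropical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Green's relations}

Let $M$ be a finite monoid. Elements $x,y\in M$ are $\L$-, $\R$-, or
$\J$-related if $Mx=My$, $xM=yM$, or $MxM=MyM$, respectively. In each case the
classes are ordered by inclusion of these ideals. We write $\h_{\L}(M)$ and
$\h_{\R}(M)$ for the largest numbers of members in chains of $\L$- and
$\R$-classes. The following inequalities are known; see~\cite{BM}.

\begin{lemma}\label{lem:heights}
  If $M$ is a finite monoid, then
  $\h_{\L}(M)\leq\h(M)\leq\h_{\L}(M)+\h_{\R}(M)-1$.
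\end{lemma}
\begin{proof}
  Finite monoids are stable~\cite[Theorem A.2.4]{RS}, so $Mx\subsetneq My$
  implies $MxM\subsetneq MyM$. This gives the first inequality.

  Suppose that the $\J$-classes of $z_1,\ldots,z_\ell$ strictly decrease, and
  write $z_u=p_uz_{u-1}q_u$. Put $x_u=p_u\cdots p_2z_1$ and
  $y_u=q_2\cdots q_u$, so that $z_u=x_uy_u$. The $\L$-classes of the $x_u$ and
  the $\R$-classes of the $y_u$ are non-increasing. If both $x_u\,\L\,x_{u-1}$
  and $y_u\,\R\,y_{u-1}$ held, then $z_{u-1}$ would belong to $Mz_uM$. Hence one
  of the two sequences drops at every step, and
  $\ell-1\leq(\h_{\L}(M)-1)+(\h_{\R}(M)-1)$.
\end{proof}

\subsection{Matrix semigroups}

For the rest of Section~\ref{sec:prelim}, $\S$ is $\B$ or $\Kmaxt$, and $w$ is
the number of non-zero elements of $\S$. Thus $w=1$ or $w=t+1$, respectively.
The words \emph{zero} and \emph{one} refer to the identities of $\S$, which in
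$\Kmaxt$ are $-\infty$ and $0$. We denote addition in $\S$ by $\oplus$ and
multiplication by juxtaposition, and we order vectors entrywise. Sums and
products of non-zero elements are non-zero, both operations preserve the order,
and
\begin{equation}\label{eq:scalars}
  \lambda z\geq z\quad\text{for every vector $z$ and every non-zero }\lambda\in\S.
\end{equation}

We write $[d]=\{1,\ldots,d\}$, and $M_{n,d}(\S)$ for the set of $n\times d$
matrices over $\S$, allowing $n$ or $d$ to be $0$. The $r$th row of a matrix $A$
is $A(r)$. The \defn{row space} $\RowS(A)$ consists of all linear combinations
of the rows, including the zero vector. Clearly $\RowS(A')\subseteq\RowS(A)$ if
and only if $A'=PA$ for some matrix $P$. So chains of $\L$-classes of $M_n(\S)$
are the same as chains of row spaces. Since $\S$ is commutative, transposition
shows that $\h_{\L}(M_n(\S))=\h_{\R}(M_n(\S))$.

For integers $n$ and $d$, let
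\[
  T_w(n,d)=\sum_{j=0}^{n-d}\binom{d}{j}w^j\quad\text{if }0\leq d\leq n,
\]
and let $T_w(n,d)=0$ otherwise. This is the number of vectors in $\S^d$ with at
most $n-d$ entries different from the greatest element of $\S$. Put
$\Sigma_w(n)=\sum_dT_w(n,d)$. Then $\Sigma_w(n)=f_0+\cdots+f_n$, where
$f_m=\sum_{d+j=m}\binom djw^j$, and Pascal's rule gives
\begin{equation}\label{eq:recurrence}
  f_0=f_1=1,\qquad f_m=f_{m-1}+wf_{m-2}.
\end{equation}
In particular, $\Sigma_1(n)=F_{n+3}-1$ for $n\geq0$.

The Fibonacci lower bound for $\B$ is due to Breen~\cite{Breen}. We include a
short construction which covers $\Kmaxt$ as well.

\begin{prop}\label{prop:lower}
  For every $n\geq1$, we have $\h_{\L}(M_n(\S))\geq\Sigma_w(n)$.
\end{prop}
\begin{proof}
  Let $e_1,\ldots,e_n$ be the rows of the identity matrix, and identify $\S^d$
  with the span of $e_1,\ldots,e_d$. Write $\prec$ for the lexicographic order.
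  Let $0\leq d<n$, and let $x\in\S^d$ be one of the vectors counted by
  $T_w(n,d)$. For each $j$ such that $x_j$ has a successor $x_j^+$ in $\S$, let
  $x^{(j)}$ be the vector with entries $x_1,\ldots,x_{j-1},x_j^+$ followed by
  zeros. A vector $z\in\S^d$ satisfies $x\prec z$ if and only if
  $z\geq x^{(j)}$ for some $j$.

  There are at most $n-d$ vectors $x^{(j)}$. So there is a matrix
  $A_{d,x}\in M_n(\S)$ whose non-zero rows are $e_1,\ldots,e_d$ and the vectors
  $x^{(j)}\oplus e_{d+1}$. By~\eqref{eq:scalars}, for $z\in\S^d$ we have
  \[
    z\oplus e_{d+1}\in\RowS(A_{d,x})\quad\text{if and only if}\quad x\prec z.
  \]
  Hence $\S^d\subseteq\RowS(A_{d,x})\subsetneq\S^{d+1}$, and
  $\RowS(A_{d,x'})\subsetneq\RowS(A_{d,x})$ whenever $x\prec x'$. Together with
  $\S^n$, these row spaces form a chain with
  $1+\sum_{d<n}T_w(n,d)=\Sigma_w(n)$ members.
\end{proof}

\subsection{Chains of row spaces}\label{sec:chains}

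An \defn{$(n,d)$-chain} of \defn{length} $\ell\geq1$ is a sequence
$A_1,\ldots,A_\ell\in M_{n,d}(\S)$ such that
\[
  \RowS(A_1)\supsetneq\RowS(A_2)\supsetneq\cdots\supsetneq\RowS(A_\ell),
\]
together with a choice of \defn{multipliers} $P_1,\ldots,P_\ell$ satisfying
$A_u=P_uA_{u-1}$. Here $A_0$ always denotes the $d\times d$ identity matrix, so
that $P_1=A_1$.

The \defn{digraph} of the chain has a vertex $(u,r)$ for every row $A_u(r)$,
where $0\leq u\leq\ell$. The vertices with first coordinate $u$ form
\defn{layer} $u$. Whenever $(P_u)_{rr'}$ is non-zero, there is an arc of that
\defn{weight} from $(u-1,r')$ to $(u,r)$. The weight of a path is the product of
the weights of its arcs, and a path consisting of a single vertex has weight
one. By~\eqref{eq:scalars}, the rows along a path are non-decreasing.

The chain is \defn{linked} if its digraph has $d$ vertex-disjoint paths from
layer $0$ to layer $\ell$. Let $H(n,d)$ be the largest length of a linked
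$(n,d)$-chain, with $H(n,d)=0$ unless $0\leq d\leq n$, and let
\[
  G(n)=\sum_dH(n,d).
\]

We will use Menger's Theorem~\cite[Theorem 9.1]{Schrijver}: in a finite digraph,
the largest number of vertex-disjoint paths from one set of vertices to another
equals the least size of a set of vertices meeting all such paths.

\begin{lemma}\label{lem:pieces}
  If the digraph of an $(n,d)$-chain of length $\ell$ has $m$ vertex-disjoint
  paths from layer $0$ to layer $\ell$, then $\ell\leq\sum_{j=m}^dH(n,j)$.
\end{lemma}
\begin{proof}
  For $1\leq u\leq\ell$, let $\kappa(u)$ be the largest number of
  vertex-disjoint paths from layer $0$ to layer $u$. The function $\kappa$ is
  non-increasing, with values between $m$ and $d$. Suppose that it takes the
  value $j$ on the interval $\{u,\ldots,v\}$. It suffices to construct a linked
  $(n,j)$-chain of length $v-u+1$.

  By Menger's Theorem, some set $Q$ of $j$ vertices meets every path from layer
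  $0$ to layer $u$. Let $Y\in M_{j,d}(\S)$ consist of the rows at the vertices
  of $Q$. Define $X_u\in M_{n,j}(\S)$ by letting its entry in row $r$ and column
  $q\in Q$ be the sum of the weights of those paths from $q$ to $(u,r)$ which
  contain no other vertex of $Q$. The entry $(A_u)_{ri}$ is the sum of the
  weights of all paths from $(0,i)$ to $(u,r)$. Grouping these paths by their
  last vertex in $Q$ gives $A_u=X_uY$.

  For $u<u'\leq v$, put $X_{u'}=P_{u'}X_{u'-1}$. Then $A_{u'}=X_{u'}Y$, so
  equality of the row spaces of $X_{u'}$ and $X_{u'-1}$ would force equality of
  those of $A_{u'}$ and $A_{u'-1}$. Therefore $X_u,\ldots,X_v$ is an
  $(n,j)$-chain, with multipliers $X_u,P_{u+1},\ldots,P_v$.

  The original digraph has $j$ disjoint paths from layer $0$ to layer $v$. Each
  meets $Q$ no later than layer $u$, and so each contains exactly one vertex of
  $Q$. If such a path contains $q\in Q$ and $(u,r)$, then $(X_u)_{rq}$ is
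  non-zero. These paths therefore give $j$ disjoint paths through the digraph of
  the new chain, which is thus linked.
\end{proof}

Taking $d=n$ and $m=0$, and using Lemma~\ref{lem:heights} and
Proposition~\ref{prop:lower}, we obtain the following.

\begin{cor}\label{cor:reduction}
  For every $n\geq1$, we have
  $\Sigma_w(n)\leq\h_{\L}(M_n(\S))\leq\h(M_n(\S))\leq2G(n)$.
\end{cor}

In a linked $(n,d)$-chain we always permute the rows of $A_1,\ldots,A_\ell$ so
that the disjoint paths are $(0,a),(1,a),\ldots,(\ell,a)$ for $a\in[d]$. Rows and
vertices with index in $[d]$ are called \defn{persistent}, and the others are
called \defn{free}. Every vertex in layer $0$ is persistent, and
\[
  A_0(a)\leq A_1(a)\leq\cdots\leq A_\ell(a)\qquad\text{for all }a\in[d].
\]
The distinct vectors in this sequence are the \defn{values} of $a$. If $g$ is a
value of $a$, then an \defn{$(a,g)$-path} is a path which starts at a vertex
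$(v,a)$ with $A_v(a)=g$, and whose other vertices, if any, are free. Finally, the
\defn{steps} of the chain are the integers $u\in\{2,\ldots,\ell\}$.

\section{Boolean matrix monoids}\label{sec:bool}

In this section $\S=\B$, and we prove the following theorem.

\begin{thm}\label{thm:main}
  There is a constant $K$ such that, for every $n\geq1$,
  \[
    F_{n+3}-1\ \leq\ \h_{\L}(\Bn)=\h_{\R}(\Bn)\ \leq\ \h(\Bn)\ \leq\
    \min\{2nF_{n+4},\ K\varphi^n\}.
  \]
  In particular, all three heights are $\Theta(\varphi^n)$.
\end{thm}

By Corollary~\ref{cor:reduction}, it is enough to bound the lengths of linked
chains. We identify vectors in $\B^d$ with subsets of $[d]$, so that sums are
unions. We abbreviate $T_1(n,d)$ to $T(n,d)$; this is the number of subsets of
$[d]$ with at most $n-d$ elements. Since $F_{n+3}\leq\varphi^{n+2}$ for
$n\geq0$, we have
\begin{equation}\label{eq:sumT}
  \sum_dT(n,d)\leq\varphi^{n+2}\qquad\text{for every integer }n.
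\end{equation}
In the lemmas of this section, $A_1,\ldots,A_\ell$ is a fixed linked
$(n,d)$-chain.

\subsection{An explicit upper bound}\label{sec:explicit}

We count the steps by giving them distinct labels.

\begin{lemma}\label{lem:labels}
  To each step $u$ one can assign a row $y_u$ of $A_{u-1}$ with
  $y_u\notin\RowS(A_u)$, and a \defn{label} $(a,g,B)$, where $a\in[d]$, $g$ is a
  value of $a$, and $B\subseteq[d]$, so that the following hold:
  \begin{enumerate}[label={\rm (\roman*)}]
    \item $g\subseteq y_u$, $A_u(a)\not\subseteq y_u$, and
      $B\cap y_u=\varnothing$;
    \item there are distinct free indices $r_b$, for $b\in B$, such that
      $b\in A_u(r_b)$; in particular, $|B|\leq n-d$;
    \item different steps have different labels.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $g$ be a value of $a$. Define $\mathcal U_v(a,g)$ to be the family of
  subsets of $[d]$ which contain the row at the end of some $(a,g)$-path ending
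  in layer $v$. Let $v_0$ be least such that $A_{v_0}(a)=g$. Then
  $\mathcal U_v(a,g)$ is empty for $v<v_0$. For $v>v_0$ we have
  $\mathcal U_v(a,g)\subseteq\mathcal U_{v-1}(a,g)$. Indeed, an $(a,g)$-path
  with more than one vertex can be shortened by deleting its last vertex; and if
  the single vertex $(v,a)$ is an $(a,g)$-path, then so is $(v-1,a)$.
  Consequently, a given subset of $[d]$ belongs to
  $\mathcal U_{v-1}(a,g)\setminus\mathcal U_v(a,g)$ for at most one $v$.

  Now let $u$ be a step, and choose any row $y_u$ of $A_{u-1}$ outside
  $\RowS(A_u)$. Since $y_u$ is not the union of the rows of $A_u$ that it
  contains, there is $i\in y_u$ such that
  \begin{equation}\label{eq:witness}
    \text{no row of $A_u$ which contains $i$ is a subset of $y_u$.}
  \end{equation}
  Start at a vertex in layer $u-1$ whose row is $y_u$, and follow arcs backwards
  through rows containing $i$. Stop at the first persistent vertex, which may be
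  the starting vertex. Let $a$ be its index and $g$ its row. Then
  $i\in g\subseteq y_u$ and $y_u\in\mathcal U_{u-1}(a,g)$.

  Since $g\subseteq A_u(a)$, it follows from~\eqref{eq:witness} that
  $A_u(a)\not\subseteq y_u$. In particular $A_u(a)\neq g$, so every
  $(a,g)$-path ending in layer $u$ ends at a free vertex. The rows at these end
  vertices contain $g$, and so each meets $[d]\setminus y_u$,
  by~\eqref{eq:witness}. Let $B$ be a minimal subset of $[d]\setminus y_u$
  meeting all of them. Then (i) holds. By minimality, for every $b\in B$ one of
  these rows meets $B$ in exactly $\{b\}$, which gives (ii). Finally,
  \[
    [d]\setminus B\in\mathcal U_{u-1}(a,g)\setminus\mathcal U_u(a,g),
  \]
  so the label $(a,g,B)$ determines $u$.
\end{proof}

\begin{cor}\label{cor:explicit}
  For every $n\geq1$, we have $G(n)\leq nF_{n+4}$.
\end{cor}
\begin{proof}
  Let $1\leq d\leq n$. Each $a\in[d]$ has at most one value $g$ of each size
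  $j\in[d]$, and in a label the set $B$ is disjoint from $g$. Hence
  \[
    H(n,d)\leq1+d\sum_{j=1}^{d}\sum_{k=0}^{n-d}\binom{d-j}{k}
    =1+d\sum_{k=0}^{n-d}\binom{d}{k+1}\leq d\,T(n+1,d).
  \]
  Also $H(n,0)=1=T(n+1,0)$. Therefore $G(n)\leq n\Sigma_1(n+1)\leq nF_{n+4}$.
\end{proof}

\subsection{The order of growth}\label{sec:order}

The factor $n$ in Corollary~\ref{cor:explicit} comes from the choice of $a$ in a
label. To remove it, we show that few steps remain once the persistent rows have
gained many new elements. The proof is by induction on $n$, and the next lemma
is what allows us to pass to chains with fewer rows.

Fix rows $y_u$ and labels as in Lemma~\ref{lem:labels}. For $m,s\geq0$, put
\[
  D_{m,s}(n,d)=\sum_{p\geq m}\ \sum_{j=0}^{p}H(n-p-s,\,d-j).
\]

\begin{lemma}\label{lem:deletion}
  Let $C\subseteq[d]$ and $m,s\geq0$. There are at most $D_{m,s}(n,d)$ steps $u$
  such that $C$ is disjoint from $y_u$, and $C$ meets at least $m$ persistent
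  rows and at least $s$ free rows of $A_u$.
\end{lemma}
\begin{proof}
  Fix $p\geq m$, and let $u_1<\cdots<u_k$ be those of the steps in question at
  which $C$ meets exactly $p$ persistent rows. We may assume that $k\geq1$.
  Persistent rows only grow, so the same $p$ indices occur at each of these
  steps.

  Let $A'_j$ consist of the rows of $A_{u_j}$ which are disjoint from $C$,
  padded with zero rows so that it has $n-p-s$ rows. Then
  \[
    \RowS(A'_j)=\{z\in\RowS(A_{u_j}):z\cap C=\varnothing\}.
  \]
  These spaces decrease, and they do so strictly, because
  $y_{u_j}\in\RowS(A'_{j-1})\setminus\RowS(A'_j)$ for $j\geq2$. Let $A'_0$ be
  the $d\times d$ identity matrix. Every row of $A'_j$ is the union of the rows
  of $A'_{j-1}$ that it contains. So we may choose the multipliers to give an
  arc for every such containment; these are the greedy multipliers
  of~\cite{HMSW}. The $d-p$ persistent rows disjoint from $C$ then give $d-p$
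  disjoint paths through the digraph of the $(n-p-s,d)$-chain
  $A'_1,\ldots,A'_k$. By Lemma~\ref{lem:pieces},
  $k\leq\sum_{j=0}^pH(n-p-s,d-j)$. Summing over $p$ completes the proof.
\end{proof}

We next record how the persistent rows grow. Take two copies of $[d]$, one for
rows and one for columns, and form the bipartite graph with an \defn{edge}
$(a,c)$ whenever $c\in A_\ell(a)$ and $c\neq a$. Order the edges linearly by the
least $v$ such that $c\in A_v(a)$, breaking ties arbitrarily. For an edge
$e=(a,c)$, let $\Gamma_e$ be the graph formed by the edges up to and including
$e$. Let $\alpha(e)$ be the degree of the row $a$ in $\Gamma_e$, let $\beta(e)$
be the degree of the column $c$ in $\Gamma_e$, and let $\mu(e)$ be the largest
size of a matching in $\Gamma_e$. The \defn{defect} of $e$ is
$\max\{\alpha(e),\beta(e),\mu(e)\}$.

\begin{lemma}\label{lem:defect}
  For every $\nu\geq1$, at most $\nu^2$ edges have defect at most $\nu$.
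\end{lemma}
\begin{proof}
  Let $e$ be the last such edge, if there is one. All the edges to be counted
  lie in $\Gamma_e$. By K\H{o}nig's Theorem~\cite[Theorem 16.2]{Schrijver}, some
  set of $\mu(e)\leq\nu$ vertices meets every edge of $\Gamma_e$. The $j$th edge
  at any vertex has defect at least $j$, so each of these vertices lies on at
  most $\nu$ edges of defect at most $\nu$.
\end{proof}

Let $u$ be a step with label $(a,g,B)$. By Lemma~\ref{lem:labels}(i), we have
$a\in g\subseteq y_u$, and some element of $A_u(a)$ lies outside $y_u$. We define
the \defn{type} of $u$ to be the first edge $e=(a,c)$ at the row $a$ for which
$c\notin y_u$. The ordering of the edges ensures that
\begin{equation}\label{eq:present}
  c'\in A_u(a')\quad\text{for every edge $(a',c')$ of $\Gamma_e$}.
\end{equation}

\begin{lemma}\label{lem:types}
  Let $e$ be an edge of defect $\nu$. There are at most $\nu\,T(n,d)$ steps of
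  type $e$. If $\nu\geq27$ and $s=\lfloor\nu/27\rfloor$, then the number of
  these steps is also at most
  \[
    E_\nu(n,d)=\nu\,T(n-\nu,d-\nu)
    +\nu\sum_{j=0}^{3s}\binom{9s}{j}T(n-9s-j,\,d-9s)
    +D_{\nu,0}(n,d)+4^sD_{2s,s}(n,d).
  \]
\end{lemma}
\begin{proof}
  Write $e=(a,c)$ and $\alpha=\alpha(e)$. Let $Z$ consist of $a$ and all $c'$
  such that $(a,c')$ is an edge preceding $e$. Then $|Z|=\alpha$. Suppose that
  $u$ has type $e$ and label $(a,g,B)$. The definition of type gives
  $Z\subseteq y_u$, so $B\cap Z=\varnothing$. Also $g$ is a value of $a$ not
  containing $c$, so $g\subseteq Z$. The values of $a$ are nested and non-empty,
  and hence there are at most $\alpha\leq\nu$ possibilities for $g$. The number
  of steps of type $e$ is therefore at most
  \begin{equation}\label{eq:trivial}
    \alpha\,T(n-\alpha,d-\alpha)\leq\nu\,T(n,d).
  \end{equation}

  For the second assertion there are three cases. If $\alpha(e)=\nu$, then the
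  left side of~\eqref{eq:trivial} is the first term of $E_\nu(n,d)$.

  If $\beta(e)=\nu$ and $u$ has type $e$, then $c\notin y_u$, and
  by~\eqref{eq:present} at least $\nu$ persistent rows of $A_u$ contain $c$.
  Lemma~\ref{lem:deletion}, with $C=\{c\}$, shows that there are at most
  $D_{\nu,0}(n,d)$ such steps.

  Suppose finally that $\mu(e)=\nu$, and take a matching of size $\nu$ in
  $\Gamma_e$. An edge $(a',c')$ of this matching shares an element of $[d]$ with
  at most two others: one with column $a'$, and one with row $c'$. Since
  $\nu/3\geq9s$, we can greedily select edges
  $(a_1,c_1),\ldots,(a_{9s},c_{9s})$ of $\Gamma_e$ whose $18s$ coordinates are
  distinct. Put $C=\{c_1,\ldots,c_{9s}\}$.

  The number of sets $B\subseteq[d]$ with $|B|\leq n-d$ and $|B\cap C|=j$ is
  $\binom{9s}{j}T(n-9s-j,d-9s)$. So the second term of $E_\nu(n,d)$ bounds the
  number of steps of type $e$ whose label satisfies $|B\cap C|\leq3s$.

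  Let $N$ be the number of other steps of type $e$. For each such step $u$,
  there are at least $\binom{3s}{s}$ subsets $C'\subseteq B\cap C$ of size $s$.
  By Lemma~\ref{lem:labels}, any such $C'$ is disjoint from $y_u$ and meets at
  least $s$ free rows of $A_u$. It also meets at least $2s$ persistent rows,
  since $c_j$ belongs to both $A_u(c_j)$ and $A_u(a_j)$. Counting the pairs
  $(u,C')$, and applying Lemma~\ref{lem:deletion} to each $C'$, we get
  \[
    N\binom{3s}{s}\leq\binom{9s}{s}D_{2s,s}(n,d).
  \]
  Since $(9s-j)/(3s-j)\leq4$ for $0\leq j<s$, it follows that
  $N\leq4^sD_{2s,s}(n,d)$.
\end{proof}

It remains to add up these bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Corollaries~\ref{cor:reduction} and~\ref{cor:explicit}, we need only find a
  constant $K_0$ such that $G(n)\leq K_0\varphi^n$ for all $n$. For $\nu\geq27$
  and $s=\lfloor\nu/27\rfloor$, define
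  \begin{align*}
    \xi_\nu&=\varphi^2\nu\Bigl(\varphi^{-\nu}
      +\sum_{j=0}^{3s}\binom{9s}{j}\varphi^{-9s-j}\Bigr),\\
    \eta_\nu&=\sum_{p\geq\nu}(p+1)\varphi^{-p}
      +4^s\sum_{p\geq2s}(p+1)\varphi^{-p-s}.
  \end{align*}
  Both sequences tend to $0$ exponentially fast. For $\eta_\nu$, this holds
  because the second term is $O(s(4/\varphi^3)^s)$ and $\varphi^3>4$. For
  $\xi_\nu$, we use $\varphi^{-j}\leq2^{-j}(2/\varphi)^{3s}$ for $j\leq3s$. This
  gives
  \[
    \sum_{j=0}^{3s}\binom{9s}{j}\varphi^{-9s-j}
    \leq\varphi^{-9s}\Bigl(\frac2\varphi\Bigr)^{3s}\Bigl(\frac32\Bigr)^{9s}
    =\Bigl(\frac{27}{4\varphi^4}\Bigr)^{3s},
  \]
  and $\varphi^4>6.8>27/4$. We may therefore fix $\nu_0\geq27$ with
  $\sum_{\nu>\nu_0}\nu^2\eta_\nu\leq1/2$, and put
  \[
    K_0=2\Bigl((1+\nu_0^3)\varphi^2+\sum_{\nu>\nu_0}\nu^2\xi_\nu\Bigr).
  \]

  We prove that $G(n)\leq K_0\varphi^n$ by induction, starting from the fact
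  that $G(n)=0$ for $n<0$. A linked chain of length $\ell$ has $\ell-1$ steps,
  and each step has a type. Lemmas~\ref{lem:defect} and~\ref{lem:types} thus
  give, for $0\leq d\leq n$,
  \begin{equation}\label{eq:H}
    H(n,d)\leq(1+\nu_0^3)\,T(n,d)+\sum_{\nu>\nu_0}\nu^2E_\nu(n,d).
  \end{equation}
  For $m\geq1$ and $s\geq0$, the induction hypothesis implies that
  \[
    \sum_dD_{m,s}(n,d)\leq\sum_{p\geq m}(p+1)\,G(n-p-s)
    \leq K_0\varphi^n\sum_{p\geq m}(p+1)\varphi^{-p-s}.
  \]
  Combining this with~\eqref{eq:sumT} yields
  $\sum_dE_\nu(n,d)\leq(\xi_\nu+K_0\eta_\nu)\varphi^n$. Summing~\eqref{eq:H}
  over $d$, we conclude that
  \[
    G(n)\leq\Bigl((1+\nu_0^3)\varphi^2+\sum_{\nu>\nu_0}\nu^2\xi_\nu
    +K_0\sum_{\nu>\nu_0}\nu^2\eta_\nu\Bigr)\varphi^n\leq K_0\varphi^n.\qedhere
  \]
\end{proof}

The theorem has a purely combinatorial consequence, in which the size of the
ground set plays no part.

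\begin{cor}
  The largest number of members in a chain of families of finite sets, each
  family consisting of all the unions of some $n$ sets (including the empty
  union), is $\Theta(\varphi^n)$.
\end{cor}
\begin{proof}
  Such a chain is an $(n,d)$-chain $A_1,\ldots,A_\ell$ for some $d$. Since
  $A_u=(P_u\cdots P_2)A_1$, the matrices $P_u\cdots P_2\in\Bn$ have strictly
  decreasing row spaces. Hence $\ell\leq\h_{\L}(\Bn)$, and equality is attained
  with $d=n$.
\end{proof}

\section{Tropical matrices}\label{sec:tropical}

In this section $\S=\Kmaxt$, so that $w=t+1$.

\begin{thm}\label{thm:tropical}
  For all $t\geq0$ and $n\geq1$,
  \[
    \Sigma_{t+1}(n)\ \leq\ \h(M_n(\Kmaxt))\ \leq\
    2\bigl(1+(t+1)^2n^2\bigr)\Sigma_{t+1}(n).
  \]
  Consequently, for every fixed $t$,
  \[
    \lim_{n\to\infty}\h(M_n(\Kmaxt))^{1/n}=\frac{1+\sqrt{4t+5}}{2}.
  \]
\end{thm}

The proof uses a version of Lemma~\ref{lem:labels} in which the labels also
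record a scalar.

\begin{lemma}\label{lem:tropical}
  If $0\leq d\leq n$, then $H(n,d)\leq1+w^2d^2\,T_w(n,d)$.
\end{lemma}
\begin{proof}
  Let $A_1,\ldots,A_\ell$ be a linked $(n,d)$-chain. Given $a\in[d]$, a value
  $g$ of $a$, and a non-zero scalar $\lambda$, let $V_v(a,g,\lambda)$ consist of
  the vectors $\gamma A_v(r)$ such that some $(a,g)$-path ending at $(v,r)$ has
  a weight $\omega$ with $\gamma\omega=\lambda$. Each such vector is at least
  $\lambda g$. Let $\mathcal U_v(a,g,\lambda)$ be the set of vectors which are
  at least some member of $V_v(a,g,\lambda)$.

  These sets are empty before $a$ first takes the value $g$, and non-increasing
  from then on. Indeed, if the path ends with the arc from $(v-1,r')$ to
  $(v,r)$, then $\gamma A_v(r)\geq\gamma(P_v)_{rr'}A_{v-1}(r')$, and the latter
  vector belongs to $V_{v-1}(a,g,\lambda)$. Paths with one vertex are treated as
  in Lemma~\ref{lem:labels}. So a given vector lies in
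  $\mathcal U_{v-1}(a,g,\lambda)\setminus\mathcal U_v(a,g,\lambda)$ for at most
  one $v$.

  Let $u$ be a step, and let $y$ be a row of $A_{u-1}$ outside $\RowS(A_u)$.
  Then $y$ is not the sum of those scalar multiples $z$ of rows of $A_u$ which
  satisfy $z\leq y$. Hence there is a coordinate $i$, with $y_i$ non-zero, such
  that $z_i<y_i$ for all these $z$.

  Suppose that $r$ is free and that $\omega A_v(r)$ is at most $y$ and has $i$th
  entry $y_i$. Then one of its summands $\omega(P_v)_{rr'}A_{v-1}(r')$ has the
  same two properties. Starting from $y$, we may therefore follow arcs backwards
  to a first persistent vertex. This produces $a$, $g$, and $\lambda$ such that
  \[
    \lambda g\leq y,\qquad(\lambda g)_i=y_i,\qquad y\in V_{u-1}(a,g,\lambda).
  \]
  Every $z\in V_u(a,g,\lambda)$ has $z_i\geq y_i$, and so $z\not\leq y$. In
  particular, $\lambda g\notin V_u(a,g,\lambda)$, and all members of this set
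  are multiples of free rows. The multiples of a single row are totally ordered,
  so $V_u(a,g,\lambda)$ has at most $n-d$ minimal members. For each of them,
  choose a coordinate in which it exceeds $y$. Let $x$ agree with $y$ in the
  chosen coordinates and equal $t$ in all others. Then
  \[
    x\in\mathcal U_{u-1}(a,g,\lambda)\setminus\mathcal U_u(a,g,\lambda),
  \]
  so $(a,g,\lambda,x)$ determines $u$.

  There are $d$ choices for $a$, $w$ for $\lambda$, and at most $T_w(n,d)$ for
  $x$. The values of $a$ form a chain of non-zero vectors in $\S^d$, so there
  are at most $wd$ choices for $g$. Hence $\ell-1\leq w^2d^2\,T_w(n,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
  Since $T_w(n,d)\geq1$ for $0\leq d\leq n$, Lemma~\ref{lem:tropical} gives
  $G(n)\leq(1+w^2n^2)\Sigma_w(n)$. The inequalities now follow from
  Corollary~\ref{cor:reduction}. The number $\theta=(1+\sqrt{4t+5})/2$ satisfies
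  $\theta^2=\theta+w$, so~\eqref{eq:recurrence} gives
  $\theta^{m-1}\leq f_m\leq\theta^m$ by induction. Thus
  $\Sigma_w(n)=\Theta(\theta^n)$, and the limit follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Breen}
M. Breen, A maximal chain of principal ideals in the semigroup of binary
relations on a finite set, \emph{Semigroup Forum} 43 (1991), 63--76.

\bibitem{BM}
M. Brookes and C. Miller, Heights of posets associated with Green's relations on
semigroups, arXiv:2402.05846 (2024).

\bibitem{FK}
L. Fleischer and M. Kufleitner, Green's relations in finite transformation
semigroups, arXiv:1703.04941 (2017).

\bibitem{HMSW}
F. Hivert, J. D. Mitchell, F. L. Smith, and W. A. Wilson, Minimal generating
sets for matrix monoids, arXiv:2012.10323 (2020).

\bibitem{Hong}
S. Hong, Distribution of cardinalities of row spaces of Boolean matrices of
order $n$, \emph{Southeast Asian Bull. Math.} 24 (2000), 51--64.

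\bibitem{Jecker}
I. Jecker, A Ramsey theorem for finite monoids, arXiv:2101.05895 (2021).

\bibitem{Kim}
K. H. Kim, \emph{Boolean Matrix Theory and Applications}, Marcel Dekker, 1982.

\bibitem{Konieczny}
J. Konieczny, On cardinalities of row spaces of Boolean matrices,
\emph{Semigroup Forum} 44 (1992), 393--402.

\bibitem{LZ}
W. Li and M.-C. Zhang, On Konieczny's conjecture of Boolean matrices,
\emph{Semigroup Forum} 50 (1995), 37--58.

\bibitem{RS}
J. Rhodes and B. Steinberg, \emph{The $\mathfrak q$-theory of Finite
Semigroups}, Springer, 2009.

\bibitem{Schrijver}
A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency},
Springer, 2003.

\bibitem{Zaretskii}
K. A. Zaretskii, The semigroup of binary relations, \emph{Mat. Sbornik} 61
(1963), 291--305.

\bibitem{Zivkovic}
M. \v{Z}ivkovi\'{c}, Row space cardinalities, \emph{Semigroup Forum} 73 (2006),
404--426.

\end{thebibliography}
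\end{document}
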